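\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}\newcommand{\fd}{\mathfrak d}\newcommand{\fa}{\mathfrak a}
\newcommand{\Ga}{\Gamma}\newcommand{\ga}{\gamma}\newcommand{\al}{\alpha}\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Vol}{Vol}

\title{Kouchnirenko's formula for collections of Newton diagrams}
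\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\begin{abstract}
Kerner calls an isolated hypersurface singularity topologically Newton non-degenerate if its Newton diagrams in finitely many coordinate systems fix its topological type. He classified such plane curves, and extended the formulas of Kouchnirenko and Varchenko to a subclass whose projectivized tangent cones have isolated singularities.

We show that, in three or more variables, the Newton diagrams determine the hypersurface germ itself if and only if it contains a smooth curve. In particular, every isolated singularity becomes topologically Newton non-degenerate after adding two squares; one square does not suffice. We give a criterion for this non-degeneracy in every dimension, and a Kouchnirenko inequality whose equality case is exactly this class.

We also extend Kerner's formulas to general signed sums of diagrams. For germs that are non-degenerate with respect to a hyperplane arrangement this gives explicit formulas for the Milnor number and the zeta function. Here the tangent cone may be non-reduced.
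\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $V_f=\{f=0\}\subset(\C^n,0)$, $n\ge2$, be a hypersurface germ with Taylor expansion $f=f_p+f_{p+1}+\cdots$, $f_p\ne0$. Outside \S\ref{S2} we assume that $p\ge2$ and that the singularity is isolated. Its Milnor number is $\mu(f)$ and the zeta function of its monodromy is $\zeta_f$. For standard facts we refer to \cite{GLS}.

\subsection{}
If $f$ is non-degenerate with respect to a convenient Newton diagram $\Ga$, then by \cite{Kou} its Milnor number is the Newton number
\[
\nu(\Ga)=\sum_{j=0}^n(-1)^{n-j}j!\Vol_j(\Ga).
\]
Here $\Vol_j$ is the total volume under $\Ga$ in the $j$-dimensional coordinate subspaces. Also $\zeta_f$ equals an explicit function $\zeta_\Ga$ of the diagram \cite{Var}.

Kerner \cite{Ker} proposed to use several coordinate systems at once. He introduced the \emph{topologically Newton non-degenerate} germs, classified them for $n=2$, and left open how large the class is for $n>2$. He computed the invariants for a subclass: the projectivized tangent cone must have finitely many singular points $P_1,\dots,P_k$, and $f$ must have a non-degenerate directional approximation, with diagram $\Ga_\al$, at each of them. Then \cite[Theorem 5.1]{Ker}
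\begin{equation}\label{eqK}
\mu(f)=\sum_{\al=1}^k\nu(\Ga_\al)-(k-1)(p-1)^n,
\end{equation}
and there is a similar formula for $\zeta_f$.

Several other results go beyond the non-degenerate case. The formulas of \cite{GLM} and \cite{Mel} reduce $\zeta_f$ and $\mu(f)$ to the singularities that remain after a modification. Oka \cite{Oka} extended Varchenko's formula to almost non-degenerate functions, see also \cite{EO}. There only facets may be degenerate, and only along finitely many $\C^*$-orbits. The germs of least Milnor number were characterized by Mondal \cite{Mon} for a single diagram, and by Bondil and L\^e for ideals in dimension two, see \cite{Bon}. Finally, McLean and Smith \cite{MS} found isolated singularities that remain degenerate in all coordinates, however many squares of new variables are added.

\subsection{Motivation}
\begin{Example}
Suppose $V_f$ contains a smooth curve, and take it as a coordinate axis. The diagram of $f$ then misses this axis, so every germ with the same diagrams contains the curve too. If the smooth curves on $V_f$ are plentiful, no freedom is left. (Such curves were studied for their own sake in \cite{GL} and \cite{JOPS}.)
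\end{Example}

\begin{Example}\label{ExIntro}
Let $f=x^2y^2z^2(x+y+z)^2+g$, with $g$ a generic form of degree $q>8$. In any coordinates one of the four double planes of the tangent cone meets the torus. So neither \eqref{eqK} nor Oka's formula applies. Nevertheless $\mu(f)=12\nu_1-8\nu_2-6\nu_3+3\nu_4$, where the $\nu_i$ are Newton numbers of $f$ in four coordinate systems (Example \ref{ExFour}).
\end{Example}

\subsection{Results}
\begin{itemize}
\item \emph{When do the diagrams determine the germ?} Exactly when every component contains a smooth curve not lying in its singular locus (Theorem \ref{ThRigid}). The singularity need not be isolated. This sharpens \cite[Proposition 2.1]{Ker}, which recovers $f_p$ and, under radicality assumptions, some further terms.

\item \emph{Which germs are topologically Newton non-degenerate?} For $n\ge3$, all those that contain a smooth curve. This includes every germ whose tangent cone has a reduced component, and every germ $g(x)+u^2+v^2$ (Corollary \ref{CorBig}). So the phenomenon of \cite{MS} disappears when several diagrams are allowed. One square is not enough (Proposition \ref{PrSharp}). For arbitrary germs, Theorem \ref{ThCrit} gives a necessary and sufficient condition.

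\item \emph{For which germs does a Kouchnirenko formula hold?} We attach volumes to any collection $\cG$ of diagrams and prove
\[
\mu(f)\ge\sum_{j=0}^n(-1)^{n-j}j!\Vol_j(\cG).
\]
Equality holds for some $\cG$ if and only if $f$ is topologically Newton non-degenerate (Theorem \ref{ThAll}). These volumes depend on the relative position of the coordinate systems. This cannot be avoided: the same list of diagrams can fix types with different Milnor numbers (Proposition \ref{PrSame}).

\item \emph{When is the formula purely combinatorial?} We replace directional approximations by a more general notion, for which $\mu(f)=\sum c_\al\nu(\Ga_\al)$ and $\zeta_f=\prod\zeta_{\Ga_\al}^{c_\al}$ (Theorem \ref{ThAdd}). Formula \eqref{eqK} is one special case. Another concerns germs that are non-degenerate with respect to a hyperplane arrangement. There the sum runs over chains of flats, the $c_\al$ are given by the M\"obius function, and the singular locus of the tangent cone can have any dimension.
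\end{itemize}

\subsection{Conventions and notations}
We write $\cO=\C\{x_1,\dots,x_n\}$, with maximal ideal $\fm$ and completion $\hO$. The Jacobian ideal of $f$ is $J(f)$. An \emph{arc} is a non-constant holomorphic germ $\ga:(\C,0)\to(\C^n,0)$. It is \emph{smooth} if $\ga'(0)\neq0$, and then its image is a \emph{smooth curve}. The order of a series or an ideal along $\ga$ is $\ord_\ga$.

Given analytic coordinates $\phi=(y_1,\dots,y_n)$ and $w\in\R^n_{>0}$, the \emph{monomial valuation} $v_{\phi,w}$ assigns to a series the least $w$-weight of its monomials. The diagram of $g$ lies on or above that of $f$ in the coordinates $\phi$ if and only if $v_{\phi,w}(g)\ge v_{\phi,w}(f)$ for all $w$. Such $g\in\cO$ form a monomial ideal $I_\phi(f)$.

A \emph{collection} for $f$ is a finite non-empty set $\cG$ of coordinate systems in which the diagram of $f$ is convenient, together with these diagrams. Its \emph{stratum} is the $\fm$-primary ideal $\Si_\cG=\bigcap_{\phi\in\cG}I_\phi(f)$. Zeta functions are normalized so that $\deg\zeta_f=1+(-1)^{n-1}\mu(f)$.

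\section{When do the Newton diagrams determine the germ?}\label{S2}
In this section $f$ is any non-zero element of $\fm$. Consider the ideal
\[
\Si_f=\{g\in\hO\mid v(g)\ge v(f)\text{ for every monomial valuation }v\}.
\]

\begin{Theorem}\label{ThRigid}
\begin{enumerate}
\item Let $f$ be irreducible. If $V_f$ contains a smooth curve not lying in its singular locus, then $\Si_f=f\hO$. Otherwise $\Si_f\supset\fm^2J(f)^4$.
\item For any $f$ the following are equivalent:
\begin{enumerate}
\item every $g\in\cO$ with the same diagram as $f$ in all coordinates is a unit multiple of $f$;
\item $\Si_f=f\hO$;
\item every irreducible component of $V_f$, taken reduced, contains a smooth curve not lying in the singular locus of that component.
\end{enumerate}
\end{enumerate}
\end{Theorem}

We need two lemmas.

\begin{Lemma}\label{LArcs}
If $g\in\Si_f$, then $\ord_\ga g\ge\ord_\ga f$ for every smooth arc $\ga$. Conversely, if an ideal $\fa\subset\cO$ satisfies $\ord_\ga\fa\ge\ord_\ga f$ for every smooth arc, then $\fa^2\subset\Si_f$.
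\end{Lemma}
\begin{proof}
For the first claim take $\ga$ as the first axis, use the weights $(1,N,\dots,N)$ and let $N\to\infty$.

For the second let $h\in\fa$ and $v=v_{\phi,w}$, scaled so that $\min w_i=1$. Put $w_i'=\lceil w_i\rceil\le2w_i$. The arc $\ga$ given by $y_i=\kappa_it^{w_i'}$, with generic $\kappa_i$, is smooth and has $\ord_\ga h=v_{\phi,w'}(h)$. Hence
\[
v(f)\le v_{\phi,w'}(f)\le\ord_\ga f\le\ord_\ga h=v_{\phi,w'}(h)\le2v(h).
\]
Thus $v(f)\le v(h_1h_2)$ for all $h_1,h_2\in\fa$.
\end{proof}

\begin{Lemma}[Hensel]\label{LHensel}
Let $\ga$ be a smooth arc with $e=\ord_\ga\partial_if<\infty$ and $\ord_\ga f\ge2e+2$. Adding a suitable element of $t^{e+2}\C\{t\}$ to its $i$-th coordinate gives a smooth arc in $V_f$, along which $\partial_if$ still has order $e$.
\end{Lemma}
\begin{proof}
Add $t^{e+1}u$ to the $i$-th coordinate, substitute into $f$ and divide by $t^{2e+1}$. The result is holomorphic in $(t,u)$, and at $t=0$ it is a non-zero constant times $u$. The implicit function theorem gives a root $u(t)$ with $u(0)=0$.
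\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRigid}]
(1) Let $\ga$ be a smooth arc in $V_f$ not lying in the singular locus. In generic linear coordinates, $f$ is not zero on the $x_n$-axis and $e=\ord_\ga\partial_nf<\infty$. Let $\bar\ga$ consist of the first $n-1$ coordinates of $\ga$. For every $\xi\in\C[t]^{n-1}$, Lemma \ref{LHensel} applies to $\ga+t^{2e+2}(\xi,0)$. So $\bar\ga+t^{2e+2}\xi$ is the projection of a smooth arc in $V_f$.

Let $R=\C[[x_1,\dots,x_{n-1}]]$. By Lemma \ref{LArcs}, $\Si_f\cap R$ lies in the proper ideal
\[
\{r\in R\mid r(\bar\ga+t^{2e+2}\xi)=0\text{ for all }\xi\}.
\]
Differentiating with respect to the constant terms of $\xi$ shows that this ideal is stable under all partial derivatives. Hence it is zero. An irreducible convergent series remains irreducible in $\hO$, so $\hO/(f)$ is a domain, finite over $R$. Every non-zero ideal of such a domain meets $R$ non-trivially. Therefore $\Si_f=f\hO$.

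If there is no such arc, Lemma \ref{LHensel} gives $\ord_\ga f\le2\ord_\ga J(f)+1$ for every smooth arc. Apply Lemma \ref{LArcs} to $\fa=\fm J(f)^2$.

(2) Assume (c), and write $f=hf'$ with $h$ irreducible. If $g\in\Si_f\subset\Si_h$, then $g=hg'$ by (1), and $g'\in\Si_{f'}$. Induction on the number of factors gives (b). Next, (b) implies (a), because $f\hO\cap\cO=f\cO$ and the diagram determines the multiplicity.

Suppose (c) fails for the factor $h$. The prime ideal $(h)$ contains neither $\fm$ nor $J(h)$, so there is $r\in\fm^3J(h)^4$ outside $(h)$. By (1), $v(r)>v(h)$ for every monomial valuation. Thus $(h+r)f'$ has the same diagrams as $f$ and is not a multiple of $f$.
\end{proof}

Modulo a power of $\fm$, finitely many convenient diagrams carry all the information. The argument is that of Chevalley's lemma.

\begin{Lemma}\label{LFinite}
Put $\Si_{f,N}=\cO\cap(\Si_f+\fm^N\hO)$. Then $\Si_{f,N}\subset\Si_\cG+\fm^N$ for every collection $\cG$, with equality for some $\cG$.
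\end{Lemma}
\begin{proof}
Every monomial valuation $v_{\phi,w}$ comes from coordinates in which $f$ is convenient. Indeed, changing $\phi$ by terms of order at least $\max w_i/\min w_i$ does not change the valuation, and a generic such change moves the axes off $V_f$. Hence $\Si_f=\bigcap_\cG\Si_\cG\hO$, which gives the inclusion.

The ideals $\Si_\cG+\fm^N$ form a directed family of bounded colength, so there is a smallest one, $S_N$. Clearly $S_{N+1}+\fm^N=S_N$. So any $g\in S_N$ is congruent modulo $\fm^N$ to a formal series that lies in $S_{N'}\hO$ for all $N'$. This series lies in every $\Si_\cG\hO$, hence in $\Si_f$.
\end{proof}

\section{Topologically Newton non-degenerate germs in any dimension}
\subsection{Preparations}
For an $\fm$-primary ideal $I\subset\fm^2$ put $\mu(I)=\min\{\mu(g)\mid g\in I\}$.

\begin{Definition}[{\cite[Definition 3.3]{Ker}}]
A collection $\cG$ \emph{fixes the type} of $f$ if all small deformations of $f$ inside $\Si_\cG$ are $\mu$-constant. The germ is \emph{topologically Newton non-degenerate} if such a collection exists.
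\end{Definition}

By semicontinuity of $\mu$ on the lines through $f$, the condition says that $\mu(f)=\mu(\Si_\cG)$. So we first describe the elements of least Milnor number in an arbitrary ideal $I$.

Let $\Omega^j$ be the module of germs of holomorphic $j$-forms. Let $M^j\subset\Omega^j$ be the submodule generated by the forms $dg_1\wedge\dots\wedge dg_j$ with $g_i\in I$, and $M^0=\cO$. These submodules have finite colength, since $g\,dx_i=d(x_ig)-x_i\,dg$ gives $I\Omega^1\subset M^1$. For $f\in I$ define ideals $\fd_f\subset\fd$ by
\[
M^n=\fd\,\Omega^n,\qquad df\wedge M^{n-1}=\fd_f\,\Omega^n .
\]
So $\fd$ is generated by the Jacobian determinants of $n$ elements of $I$, and $\fd_f$ by those in which one element is $f$. Recall that $\fd_f$ is a \emph{reduction} of $\fd$ if $\fd_f\fd^k=\fd^{k+1}$ for some $k$.

\begin{Proposition}\label{PrIdeal}
An element $f\in I$ has $\mu(f)=\mu(I)$ if and only if $\fd_f$ is a reduction of $\fd$. Moreover, for all large $k$,
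\begin{equation}\label{eqLen}
\mu(I)=\sum_{j=0}^n(-1)^{n-j}\dim\Omega^j/\fd^kM^j .
\end{equation}
\end{Proposition}
\begin{proof}
We run the Koszul argument of \cite{Kou} on a Nash-type blow-up. Choose a finite-dimensional space $W\subset I$ that contains $f$ and whose differentials generate $M^1$. Let $Z$ be the blow-up of $\fd$, and $Z_0$ its fibre over the origin. Put $\cE=M^1\cO_Z\subset\Omega^1\otimes\cO_Z$.

Near any point of $Z$, the ideal $\fd\cO_Z$ is generated by the Jacobian of some $g_1,\dots,g_n\in W$. By Cramer's rule $dg_1,\dots,dg_n$ is then a basis of $\cE$. So $\cE$ is a vector bundle of rank $n$, and $M^j\cO_Z=\bigwedge^j\cE$. Now $\fd_f$ is a reduction of $\fd$ if and only if $\fd_f\cO_Z=\fd\cO_Z$. This means that the section $df$ of $\cE$ has no zero on $Z_0$.

Suppose $df$ vanishes at $z\in Z_0$. We show that $\mu(f)>\mu(I)$, and may assume $\mu(f)<\infty$. The kernel of the surjection $W\otimes\cO_Z\to\cE$ is a vector bundle, and $Z\setminus Z_0$ is dense in $Z$. So there are points $z_l\to z$ outside $Z_0$ and elements $h_l\to f$ of $W$ with $dh_l(z_l)=0$. Outside $Z_0$ the bundle $\cE$ is the cotangent bundle of $\C^n$. Thus $h_l$ has a non-zero critical point, which tends to the origin. By conservation of the total Milnor number, $\mu(h_l)<\mu(f)$ for large $l$.

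Suppose $df$ has no zero on $Z_0$. Then the complex $(\bigwedge^\bullet\cE,df\wedge)$ is exact. It is the complex of sheaves associated with $\bigoplus_k(\fd^kM^\bullet,df\wedge)$, a complex of finitely generated graded modules over the Rees algebra of $\fd$. Hence $(\fd^kM^\bullet,df\wedge)$ is exact for large $k$. Also $J(f)\supset\fd_f$ is $\fm$-primary. So the only cohomology of $(\Omega^\bullet,df\wedge)$ is in degree $n$, and has dimension $\mu(f)$. The Euler characteristic of the quotient complex shows that $\mu(f)$ equals the right side of \eqref{eqLen}, which does not involve $f$.

An element of least Milnor number falls under the second case. Both claims follow.
\end{proof}

\subsection{The criterion}
\begin{Theorem}\label{ThCrit}
Let $N\ge\mu(f)+2$ and $I=\Si_{f,N}$.
\begin{enumerate}
\item The germ $f$ is topologically Newton non-degenerate if and only if $\fd_f$ is a reduction of $\fd$.
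\item Let $n\ge3$. If $V_f$ contains a smooth curve, then its diagrams determine $V_f$, and $f$ is topologically Newton non-degenerate. Otherwise $\Si_f\supset\fm^{4\mu(f)+2}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) A germ $g$ is right $(\mu(g)+1)$-determined. So $\Si_\cG$ contains a germ with Milnor number less than $\mu(f)$ if and only if $\Si_\cG+\fm^N$ does. By Lemma \ref{LFinite}, $f$ is therefore topologically Newton non-degenerate if and only if $\mu(f)=\mu(I)$. Apply Proposition \ref{PrIdeal}.

(2) An isolated singularity in $n\ge3$ variables is irreducible. If it contains a smooth curve, Theorem \ref{ThRigid} shows that the diagrams determine $V_f$ and that $I=(f)+\fm^N$. For $g\in I$ and small $s\ne0$, the germ $g+sf$ is a unit times an element of $f+\fm^N$. Hence $\mu(g)\ge\mu(g+sf)=\mu(f)$. The last claim follows from Theorem \ref{ThRigid} and $\fm^{\mu(f)}\subset J(f)$.
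\end{proof}

\begin{Corollary}\label{CorBig}
Let $n\ge3$. In each of the following cases $V_f$ is determined by its diagrams and is topologically Newton non-degenerate:
\begin{enumerate}
\item $f_p$ has an irreducible factor of multiplicity one;
\item the Hessian of $f$ has rank at least two, for example $f=g(x)+u^2+v^2$ with any isolated singularity $g$;
\item $f$ is a polynomial of degree at most $n+p-2$.
\end{enumerate}
\end{Corollary}
\begin{proof}
In case (1) choose $Q,\xi\in\C^n$ with $f_p(Q)=0$ and $df_p(Q)\xi\ne0$. The equation $t^{-p}f(tQ+ts\xi)=0$ has a solution $s(t)$ with $s(0)=0$, which gives a smooth curve. Case (2) is contained in (1). In case (3) there are at most $n-1$ homogeneous parts. They have a common non-trivial zero, so $V_f$ contains a line.
\end{proof}

For $n\ge3$, case (1) removes the radicality hypothesis on Yomdin singularities in \cite[Example 3.4(4)]{Ker}, as was expected there.

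\subsection{One square is not enough}
\begin{Proposition}\label{PrSharp}
For every $n\ge3$ there is a germ $x_n^2+g(x_1,\dots,x_{n-1})$ that is not topologically Newton non-degenerate.
\end{Proposition}
\begin{proof}
Take $b$ odd with $3b>2n$. Put $a_1=3b$ and $a_i=3b+2i+2$ for $2\le i<n$. These numbers are odd, and $a_1<\dots<a_{n-1}<2a_1$. Let
\[
g_0=(x_1^b+x_2^{b+2})^3+\sum_{2<i<n}x_i^{a_i},\qquad g=g_0+x_2^{3b+7},\qquad f=x_n^2+g .
\]
Give $x_i$ the weight $1/a_i$. Let $\fa$ be the ideal generated by the monomials in $x_1,\dots,x_{n-1}$ of weight at least $1$. We claim that $\fa\subset\Si_f$.

Let $v$ be a monomial valuation with $v(\fm)=1$. For $i<n$, add to $x_i$ the linear combination of $x_1,\dots,x_{i-1}$ that makes $v(x_i)$ largest. The $v$-initial forms of $x_1,\dots,x_{n-1}$ are then linearly independent. This substitution preserves $\fa$ and the part $g_0$ of weight $1$ of $g$. Put $\lambda=\min_{i<n}a_iv(x_i)$. A monomial of weight $u$ has value at least $u\lambda$, so it suffices to show that $v(f)\le\lambda$.

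This is clear if $2v(x_n)<\lambda$. Otherwise $v(x_n)\ge a_1/2>1$, so $v(x_i)=1$ for some $i<n$, and $\lambda<2a_1$. Hence the variables with $a_iv(x_i)=\lambda$ have $v(x_i)<2$. The graded ring of $v$ is a polynomial ring, and their initial forms are independent \emph{linear} forms in it. The initial form of $g$ is $g_0$ with the other variables set to zero. It is not a square, since on an axis it restricts to an odd power. So it does not cancel with the initial form of $x_n^2$, and $v(f)=\lambda$.

By the claim, every stratum $\Si_\cG$ contains $x_n^2+\sum x_i^{a_i}$, whose Milnor number is $\prod(a_i-1)$. For the curve $h=(x_1^b+x_2^{b+2})^3+x_2^{3b+7}$, Teissier's formula $\mu(h)=(h\cdot\partial_1h)-(h\cdot x_2)+1$ gives $\mu(h)=(a_1-1)(a_2-1)+2b$. So $\mu(f)>\prod(a_i-1)$.
\end{proof}

For $n=3$ one gets $z^2+(x^3+y^5)^3+y^{16}$, with $\mu=118$. The surface example in \cite{Ker} has multiplicity $13$ and $\mu=2220$.

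\subsection{Diagrams vs coordinates}
\begin{Proposition}\label{PrSame}
Let $f_p$ be irreducible and $N\ge\mu(f)+2$. Then the type of $f$ is fixed by a collection of $\binom{N+n-2}{n-1}$ coordinate systems, in each of which $f$ has the diagram of $\sum_{i\ne j}y_i^{p-1}y_j+\sum_iy_i^N$.
\end{Proposition}
\begin{proof}
The cone $f_p=0$ is irreducible and lies in no hyperplane. So $n$ general points $Q_1,\dots,Q_n$ on it form a basis, with $df_p(Q_i)Q_j\ne0$ for $i\ne j$. Note that $N>p$. Solving $t^{-p}f(tQ_i+ts\xi)=t^{N-p}$ as in Corollary \ref{CorBig}, we get arcs $\ga_i$ with $\ga_i'(0)=Q_i$ and $\ord_{\ga_i}f=N$. Introduce coordinates by $x=\sum\ga_i(y_i)$. Then $f$ contains every $y_i^{p-1}y_j$ with $i\ne j$, and its lowest pure powers are $y_i^N$. Every monomial of degree at least $p$ that is not a pure power lies on or above the convex hull of the $y_i^{p-1}y_j$. So the diagram is as stated.

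The space of forms of degree $N-1$ has dimension $\binom{N+n-2}{n-1}$. Take this many general bases. Then a form of degree less than $N$ that vanishes at all their vectors is divisible by $f_p$. Any $g$ in the stratum has order at least $N$ along all the chosen arcs. If its multiplicity is less than $N$, its lowest form is therefore divisible by $f_p$, and subtracting a multiple of $f$ raises the multiplicity. So the stratum lies in $(f)+\fm^N$, and we conclude as in Theorem \ref{ThCrit}(2).
\end{proof}

For instance, the types of $x^3+y^3+z^3$ and $x^3+y^3+xyz+z^4$ are fixed by the same list of diagrams, although their Milnor numbers are $8$ and $9$.

\section{Newton approximations}
By Proposition \ref{PrSame}, a formula that uses only the shapes of the diagrams needs some compatibility between the coordinate systems. We now formulate it.

\subsection{The definition}\label{SDef}
A \emph{piece} is a set $X\setminus H$, where $X\subset(\C^n,0)$ is a smooth germ and $H\subsetneq X$ is an analytic germ containing $0$. A \emph{model} of it is a proper modification $\pi:Y\to X$ that is an isomorphism over $X\setminus H$, with $Y$ smooth and $\pi^{-1}(H)=\bigcup E_i$ a simple normal crossing divisor. The \emph{compact} components $E_i$ are those over the origin.

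A model \emph{resolves $g$ with divisor $D$} if $\operatorname{div}(g\circ\pi)=D+\widetilde V$, where $D$ is supported on the compact components, $\widetilde V$ is smooth, and $\widetilde V+\sum E_i$ is a reduced normal crossing divisor.

\begin{Definition}\label{DefApp}
Consider finitely many $\fm$-primary ideals $I_\al$, each generated by monomials in its own coordinate system, with diagrams $\Ga_\al$ and integer coefficients $c_\al$. They form a \emph{Newton approximation} of $f$ if the germ of $\C^n\setminus0$ is a finite disjoint union of pieces, each having a model such that:
\begin{itemize}
\item the model resolves $f$, with divisor $D$ say;
\item all the ideals $I_\al$ and $I_\al+I_\beta$ become invertible on it;
\item for every arc $\ga$ in $X$ not contained in $H$, lifted to the model,
\begin{equation}\label{eqApp}
T^{\ord_\ga D}=\sum_\al c_\al T^{\ord_\ga I_\al}\quad\text{in }\mathbb Z[T].
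\end{equation}
\end{itemize}
\end{Definition}
Putting $T=1$ shows that $\sum c_\al=1$.

\subsection{The directional case}
A germ with a non-degenerate directional approximation \cite[Definition 4.6]{Ker} has the following properties. Its projectivized tangent cone has finitely many singular points $P_1,\dots,P_k$. For each $\al$ there are coordinates $\phi_\al$ with $P_\al=[0:\dots:0:1]$, in which the diagram $\Ga_\al$ of $f$ is convenient and contains $y_1^p,\dots,y_{n-1}^p$. Finally, $f$ is non-degenerate on all faces of those facets of $\Ga_\al$ that do not lie in the hyperplane of degree $p$.

\begin{Proposition}\label{PrDir}
For such $f$, the ideals $I_\al=I_{\phi_\al}(f)$ with $c_\al=1$, together with $I_0=\fm^p$ and $c_0=1-k$, form a Newton approximation.
\end{Proposition}
\begin{proof}
We use the single piece $\C^n\setminus0$. Blow up the origin. Since $(y_1^p,\dots,y_{n-1}^p)\subset I_\al\subset I_0$, the pullbacks of $I_\al$ and $I_0$ agree away from $P_\al$. Away from all the $P_\al$, the strict transform of $V_f$ is smooth and transversal to the exceptional divisor.

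At $P_\al$ use the coordinates $y_1/y_n,\dots,y_{n-1}/y_n,y_n$. In them $f/y_n^p$ and the monomial ideal $I_\al/y_n^p$ have the same convenient diagram. Its facets correspond to facets of $\Ga_\al$ whose normals satisfy $w_i>w_n$ for $i<n$. So $f/y_n^p$ is non-degenerate. Take its toric resolution, chosen to be an isomorphism outside $P_\al$ \cite{Var}.

The resulting model resolves $f$. Over $P_\al$, the divisor $D$ is that of $I_\al$, and all the other ideals agree with $I_0$. Elsewhere all the ideals agree with $I_0$ and define $D$. This gives the remaining two conditions.
\end{proof}

\subsection{The case of arrangements}
Fix coordinates, and let $U$ be the space of linear forms. Let $\cA$ be a finite set of non-zero forms $\ell_i$ spanning $U$. A \emph{flat} is a subspace of $U$ spanned by a subset of $\cA$.

An arc $\ga$ defines flats $U=F_1\supset F_2\supset\cdots$, where $F_s$ is spanned by the $\ell_i$ with $\ord_\ga\ell_i\ge s$. A basis $B\subset\cA$ is \emph{adapted} to $\ga$ if it contains a basis of every $F_s$; such bases exist. In the coordinates $B$ write $\ga=(\kappa_jt^{w_j}+\cdots)_j$ with $\kappa_j\neq0$, except that $w_j=\infty$ and $\kappa_j=0$ for a vanishing coordinate. Let $f_w$ be the part of $f$ of least $w$-weight.

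\begin{Definition}
The germ $f$ is \emph{non-degenerate with respect to $\cA$} if its diagram is convenient in every basis $B\subset\cA$ and, for every arc and adapted basis, $f_w$ and $df_w$ do not both vanish at $\kappa$.
\end{Definition}

If $\cA$ is a basis, this is the classical notion for convenient germs. In general it allows a face to be degenerate where the other hyperplanes pass. It is a local version of Tevelev's sch\"on condition \cite{Tev}.

A \emph{chain} is a set of flats $C=\{0=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_k=U\}$. Linear coordinates are \emph{adapted} to $C$ if each $L_j$ is spanned by the first $\dim L_j$ of them. Let $\Ga_C$ be the diagram of $f$ in generic coordinates adapted to $C$. Put
\begin{equation}\label{eqC}
c_C=\sum_{C'\supset C}(-1)^{|C'|-|C|}=\prod_{j=1}^k\bigl(-\operatorname{Mob}(L_{j-1},L_j)\bigr).
\end{equation}
The sum is over chains, $\operatorname{Mob}$ is the M\"obius function of the lattice of flats, and the second equality is P.~Hall's formula.

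\begin{Theorem}\label{ThArr}
If $f$ is non-degenerate with respect to $\cA$, then it has a Newton approximation with diagrams $\Ga_C$ and coefficients $c_C$.
\end{Theorem}

The combinatorial part of the proof is the next lemma. Similar alternating sums over chains occur in the theory of matroid valuations \cite{DF}. For a descending sequence of flats $F=(F_s)_{s\ge1}$ with $F_1=U$, let $F^C_s$ be the largest member of $C$ contained in $F_s$.

\begin{Lemma}\label{LChain}
In the free abelian group on such sequences, $\sum_Cc_C[F^C]=[F]$.
\end{Lemma}
\begin{proof}
Fix a sequence $G$ of the form $F^C$; note that $F$ itself is of this form. Let $C_0$ be the chain consisting of $0$ and the $G_s$. Call a flat $L$ \emph{bad} if $G_s\subsetneq L\subset F_s$ for some $s$. Then $F^C=G$ if and only if $C\supset C_0$ and $C$ has no bad member. Insert \eqref{eqC} and sum over $C$ first. The coefficient of $[G]$ becomes $\sum(-1)^{|C'|-|C_0|}$, taken over the chains $C'\supset C_0$ in which all members of $C'\setminus C_0$ are bad.

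If $G=F$, there are no bad flats and the sum is $1$. Otherwise let $s$ be least with $G_s\ne F_s$. Then $F_s$ is bad, contains every bad flat, and is comparable with every member of $C_0$. Adding or removing $F_s$ is a sign-reversing involution, so the sum is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThArr}]
\emph{The ideals.} For a sequence $G$ as above, take coordinates that contain a basis of each $G_s$. Give a coordinate $y$ the weight $\sup\{s\mid y\in G_s\}$, and let $v_G(f)$ be the least weight of a monomial of $f$. It does not depend on the choice of such coordinates.

Given $C$, choose adapted coordinates $y$. They fall into $k$ blocks, the $j$-th consisting of those in $L_j\setminus L_{j-1}$. Put
\[
I_C=\sum_b(L_1)^{b_1}\cdots(L_k)^{b_k},
\]
where $b$ runs over the block degrees of the monomials of $f$. This ideal contains $f$ and is generated by products of elements of $\cA$. It is monomial, with the same diagram, in all adapted coordinates. It is $\fm$-primary, because by convenience some monomial of $f$ involves only the last block. For an arc $\ga$ with flats $F$, we have $\ord_\ga L_j\ge s$ if and only if $L_j\subset F_s$. Hence
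\begin{equation}\label{eqIC}
\ord_\ga I_C=\min_b\sum_jb_j\ord_\ga L_j=v_{F^C}(f).
\end{equation}

The diagram of $I_C$ is $\Ga_C$. To see this, fix a positive integral weight $w$, let $y'$ be generic adapted coordinates, and let $\ga$ be the arc $y_i'=t^{w_i}$. Along $\ga$ the coordinates $y_i$ of the $j$-th block have order $\ord_\ga L_j$, and the leading coefficients of all the $y_i$ are jointly generic. So $\ord_\ga f=\ord_\ga I_C=v_{y',w}(I_C)$. Since $v_{y',w}(I_C)\le v_{y',w}(f)\le\ord_\ga f$, we get $v_{y',w}(f)=v_{y',w}(I_C)$. Now apply this to one weight singling out each vertex of the diagram of $I_C$.

\emph{The models.} We use the standard toric construction, cf.\ \cite{Tev}. For a flat $L\ne U$ let $X$ be its zero set, let $\ell_1,\dots,\ell_r$ be the elements of $\cA\setminus L$, and let $H=X\cap\{\ell_1\cdots\ell_r=0\}$. These pieces partition $\C^n\setminus0$. Embed $X$ in $\C^r$ by the $\ell_i$. Choose a regular subdivision of $\R^r_{\ge0}$ on whose cones the following functions of $w$ are linear:
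\begin{itemize}
\item $\min(w_i,w_j)$, for all $i,j$;
\item the least $w$-weight of $f|_X$, in each coordinate system of $X$ chosen among the $\ell_i$;
\item the least $w$-weight in a fixed finite set of products of the $\ell_i$ generating $(I_C+I_{C'})|_X$, for all $C,C'$.
\end{itemize}
Let $Y$ be the closure of $X\setminus H$ in the corresponding toric variety. The ideals $I_C$ and $I_C+I_{C'}$ are invertible on $Y$.

Let $\ga$ be an arc in $X$ not contained in $H$, and let $P\in Y$ be the centre of its lift. Every point of $Y$ over the origin arises in this way. The point $P$ lies in the orbit of the cone $\sigma$ whose relative interior contains $w=(\ord_\ga\ell_i)_i$. Take a basis adapted to $\ga$. Its elements outside $L$ form a coordinate system $B$ of $X$.

On $X$, each $\ell_i$ is a linear combination of forms $\ell_j\in B$ with $w_j\ge w_i$, and one of them, $\ell_{j(i)}$, has $w_{j(i)}=w_i$. By the choice of the subdivision these relations between the weights hold on all of $\sigma$. So $\sigma$ projects isomorphically onto a regular cone $\sigma_B\subset\R^B$. The affine toric chart of $\sigma$ is the product of the chart of $\sigma_B$ and a torus with coordinates $\ell_i/\ell_{j(i)}$, $\ell_i\notin B$. Restricted to $X$, these ratios are regular functions on the chart of $\sigma_B$. Thus near $P$ the space $Y$ is their graph, and is isomorphic to an open subset of the chart of $\sigma_B$. The preimage of $H$ is the toric boundary. So $Y$ is a model.

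Let $y^a$ be a monomial of $f_w$, in the coordinates $B$. It has least weight for every vector of $\sigma_B$, so $f|_X=y^a\tilde f$ with $\tilde f$ holomorphic near $P$. On the orbit through $P$ we have $\tilde f=f_w/y^a$, and $P$ is the image of $\kappa$ under the projection of the torus onto this orbit. By non-degeneracy, $\{\tilde f=0\}$ either misses $P$ or is smooth and transversal to the orbit there. By convenience, $y^a$ has order zero along the divisor of any ray that is not strictly positive. So $Y$ resolves $f$, with $D=\operatorname{div}(y^a)$ near $P$, and $\ord_\ga D=v_F(f)$.

Now \eqref{eqApp} follows from \eqref{eqIC} and Lemma \ref{LChain}.
\end{proof}

\section{The Milnor number and the zeta function}
The two theorems of this section are proved in \S\ref{SProofs}.

\subsection{The formula for Newton approximations}
\begin{Theorem}\label{ThAdd}
If $f$ has a Newton approximation with diagrams $\Ga_\al$ and coefficients $c_\al$, then
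\[
\mu(f)=\sum_\al c_\al\,\nu(\Ga_\al),\qquad \zeta_f=\prod_\al\zeta_{\Ga_\al}^{\,c_\al}.
\]
In particular, if $f$ is non-degenerate with respect to an arrangement, then $\mu(f)=\sum_Cc_C\,\nu(\Ga_C)$ and $\zeta_f=\prod_C\zeta_{\Ga_C}^{\,c_C}$, where $C$ runs over the chains of flats.
\end{Theorem}

By Proposition \ref{PrDir}, this contains \eqref{eqK} and \cite[Proposition 5.3]{Ker}.

\begin{Example}\label{ExFour}
For any arrangement let $h=\prod\ell_i^{m_i}$, $m_i\ge1$, and $f=h+g$, with $g$ a generic form of degree $q>\deg h$. Then $f$ is non-degenerate with respect to $\cA$. Indeed, $f_w$ is $h_w$, $g_w$ or $h_w+g_w$. Whenever $h_w$ occurs, $h_w(\kappa)\ne0$ because the basis is adapted. The form $g_w$ is the restriction of $g$ to the zero set of a flat, so $dg_w(\kappa)\ne0$. In the third case, a singular zero at $\kappa$ would force $h_w(\kappa)=0$ by Euler's relation, as the two degrees differ.

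For Example \ref{ExIntro} take $\cA=\{x,y,z,x+y+z\}$. Up to symmetry there are four kinds of chains:
\[
\begin{array}{c|c|c|c|c}
\text{proper flats}&\text{number}&c_C&I_C&\nu(\Ga_C)\\\hline
\langle x\rangle\subset\langle x,y\rangle&12&1&x^2(x,y)^2\fm^4+\fm^q&q^2+12q+183\\
\langle x\rangle&4&-2&x^2\fm^6+\fm^q&q^2+10q+199\\
\langle x,y\rangle&6&-1&(x,y)^4\fm^4+\fm^q&9q+271\\
\text{none}&1&3&\fm^8&343
\end{array}
\]
The total is $\mu(f)=4q^2+10q+7$.
\end{Example}

\subsection{The formula for the whole class}
On a model, let $D=\sum m_iE_i$ be a divisor on the compact components, with all $m_i>0$. For compact $E_i$, identify divisors with their classes in $H^2(E_i)$, write $c$ for the total Chern class, and put
\[
\theta_i=\frac{c(TE_i)}{\prod_{l\ne i}(1+E_l)},\qquad
\chi_i(D)=\int_{E_i}\frac{\theta_i}{1-D},\qquad
\zeta_D=\prod_i(1-z^{m_i})^{\chi_i(D)} .
\]
Given a collection $\cG$, take a model of $\C^n\setminus0$ on which $\Si_\cG$ becomes $\cO_Y(-D)$. Define $\Vol_0(\cG)=1$ and
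\[
j!\Vol_j(\cG)=\sum_im_i\int_{E_i}(-D)^{j-1}\theta_i,\qquad 1\le j\le n .
\]
These numbers use only the diagrams and their coordinate systems, and not the coefficients of $f$.

\begin{Theorem}\label{ThAll}
The numbers $\Vol_j(\cG)$ do not depend on the model, and for a single diagram they are the classical volumes. For every collection $\cG$ for $f$,
\[
\mu(f)\ \ge\ \sum_{j=0}^n(-1)^{n-j}j!\Vol_j(\cG)\ =\ \sum_{j=0}^n(-1)^{n-j}\dim\Omega^j/\fd^kM^j ,
\]
where $\fd$ and $M^j$ are formed from $\Si_\cG$, and $k$ is large. Equality holds if and only if $\cG$ fixes the type of $f$, and then $\zeta_f=\zeta_D$.

So equality holds for some collection exactly when $f$ is topologically Newton non-degenerate. In particular it holds for all the germs of Corollary \ref{CorBig}.
\end{Theorem}

\subsection{Proofs}\label{SProofs}
For a piece $S$ and $g\in\fm$, let $\zeta_{g,S}$ be the zeta function of the monodromy of $g$ on $S$. It is defined by the stalk at $0$ of the nearby cycles of the constant sheaf of $S$, extended by zero. We use A'Campo's formula \cite{AC} in the following form, see \cite[\S6.1]{Dim}. For a partition of $\C^n\setminus0$ into pieces, $\zeta_g=\prod_S\zeta_{g,S}$. If a model of $S$ resolves $g$ with divisor $\sum m_iE_i$, then
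\[
\zeta_{g,S}=\prod_{E_i\text{ compact}}(1-z^{m_i})^{\chi(E_i^\circ)},\qquad E_i^\circ=E_i\setminus\Bigl(\widetilde V\cup\bigcup_{l\ne i}E_l\Bigr).
\]

\begin{Lemma}\label{LChern}
If a model of $S$ resolves $g$ with divisor $D$, then $\zeta_{g,S}=\zeta_D$. This applies when an $\fm$-primary ideal becomes $\cO_Y(-D)$ and $g$ is a generic linear combination of a finite set of its generators.
\end{Lemma}
\begin{proof}
For smooth transversal divisors $A_l$ on a compact complex manifold $E$, adjunction and inclusion--exclusion give $\chi(E\setminus\bigcup A_l)=\int_Ec(TE)/\prod(1+A_l)$. The divisor $D+\widetilde V$ is principal, so the class of $\widetilde V$ is $-D$. Hence $\chi(E_i^\circ)=\chi_i(D)$. The second claim is Bertini's theorem, since the generators span a base-point-free system of sections of $\cO_Y(-D)$.
\end{proof}

Call two divisors \emph{locally comparable} if near every point one of them is at most the other.

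\begin{Lemma}\label{LVal}
If $A$ and $B$ are locally comparable, then $\zeta_A\zeta_B=\zeta_{\min(A,B)}\zeta_{\max(A,B)}$.
\end{Lemma}
\begin{proof}
Write $K=\min(A,B)$, $A=K+A'$ and $B=K+B'$. Then $\max(A,B)=K+A'+B'$, and $A'$, $B'$ have disjoint supports. We compare the factors coming from one $E_i$.

Suppose $E_i$ lies in the support of $A'$. Then $B'$ vanishes near $E_i$. So $B$ and $K$ give the same factor, and so do $A$ and $\max(A,B)$. The case of $B'$ is symmetric.

Otherwise the four divisors have the same multiplicity along $E_i$. Since $A'\cdot B'=0$ in $H^*(E_i)$, we have $(K+A')^j+(K+B')^j=K^j+(K+A'+B')^j$ for all $j$. So the exponents $\chi_i$ add up as required.
\end{proof}

\subsubsection{Proof of Theorem \ref{ThAdd}}
Fix a piece $S$ and its model, and write $I_\al\cO_Y=\cO_Y(-D_\al)$. The $D_\al$ are pairwise locally comparable, because the sums $I_\al+I_\beta$ are invertible.

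Near any point over the origin, $D$ coincides with some $D_\al$. Indeed, an arc through the point can have any positive orders along the components $E_i$ through it, and $\ord_\ga D$ and $\ord_\ga D_\al$ are linear forms in these orders. By \eqref{eqApp}, at every positive integral vector the first form agrees with one of the others. Finitely many hyperplanes cannot contain all such vectors, so two of the forms are equal. Thus $D$ and the $D_\al$ are pairwise locally comparable. So are all divisors obtained from them by taking minima and maxima.

Form two lists of divisors. The first consists of $D$ and of $-c_\al$ copies of each $D_\al$ with $c_\al<0$. The second consists of $c_\al$ copies of each $D_\al$ with $c_\al>0$. Apply \eqref{eqApp} to an arc transversal to a compact $E_i$ at a general point. It shows that the two lists have the same multiplicities along $E_i$, up to order.

Now apply bubble sort to each list, replacing a pair of neighbours by their minimum and maximum at every step. The sequence of steps is fixed in advance, so it sorts the multiplicities along all the $E_i$ at once. Hence the two lists become equal. By Lemma \ref{LVal} no step changes the product of the zeta functions. Therefore $\zeta_D=\prod\zeta_{D_\al}^{c_\al}$.

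Let $g_\al$ be a generic combination of the monomial generators of $I_\al$. It is non-degenerate with diagram $\Ga_\al$. By Lemma \ref{LChern}, $\zeta_{f,S}=\prod\zeta_{g_\al,S}^{c_\al}$ for every piece. Multiplying over the pieces gives the formula for $\zeta_f$. Taking degrees and using $\sum c_\al=1$ gives the formula for $\mu(f)$. The last claim follows from Theorem \ref{ThArr}.\qed

\subsubsection{Proof of Theorem \ref{ThAll}}
Let $I=\Si_\cG$ and $l\ge1$. Choose generators of $I^l$ that include an element of least Milnor number. Their generic combination $g$ has $\mu(g)=\mu(I^l)$ by semicontinuity, and $\zeta_g=\zeta_{lD}$ by Lemma \ref{LChern}. Taking degrees,
\[
\mu(I^l)=\sum_{j=0}^n(-1)^{n-j}j!\Vol_j(\cG)\,l^j .
\]
So the volumes depend only on $I$. For a single diagram $\Ga$, the germ $g$ is non-degenerate with diagram $l\Ga$, and the left side is $\nu(l\Ga)$. Comparing coefficients of $l^j$ gives the classical volumes.

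For $l=1$ the sum equals $\mu(I)$. This gives the inequality and its equality case, and \eqref{eqLen} gives the second expression. If $\mu(f)=\mu(I)$, then $\mu$ is constant on the line through $f$ and $g$, apart from finitely many other points. A $\mu$-constant family that is linear in the parameter is topologically trivial \cite{Par}. Hence $\zeta_f=\zeta_g=\zeta_D$.\qed

\subsection{Some open questions}
\begin{itemize}
\item For germs without smooth curves, the criterion of Theorem \ref{ThCrit} is algebraic. We do not obtain a description as explicit as Kerner's for curves. It cannot depend on the topological type alone \cite[\S3.4]{Ker}. Is there an explicit one for the double points $z^2+g(x,y)$?
\item Propositions \ref{PrDir} and Theorem \ref{ThArr} give sufficient conditions for a Newton approximation to exist. Which germs have one?
\item Do the formulas of Theorem \ref{ThAdd} extend to the spectrum?
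\end{itemize}

\end{document}
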